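# Edit distance from induced-H-free graphs: undecidability and Martin's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{ed}_H$ be the edit distance function of the class of graphs with no induced copy of $H$. We show that no algorithm determines this function, or its maximum, exactly: it is undecidable whether the elementary chromatic upper bound is attained. In contrast, this bound is asymptotically attained by almost every $H$ of any fixed density, which proves a conjecture of Martin. We also construct a single graph $H$ for which infinitely many colored regularity graphs are needed to describe $\mathrm{ed}_H$ near an interior point of $[0,1]$.

## 1. Introduction

Let $H$ be a graph with at least one edge and one non-edge. Let $\mathrm{dist}_H(G)$ be the least number of edge additions and deletions that leave $G$ with no induced copy of $H$. Define
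$$\mathrm{ed}_H(p)=\lim_{n\to\infty}\binom n2^{-1}\max\Big\{\mathrm{dist}_H(G): |V(G)|=n,\ |E(G)|=\big\lfloor p\tbinom n2\big\rfloor\Big\},\qquad d_H^*=\max_p \mathrm{ed}_H(p).$$
Determining these quantities has been the central problem of the subject since the work of Axenovich, Kézdy and Martin [3], Alon and Stav [1, 2], and Balogh and Martin [4].

Write $\bar\chi(H)$ for the chromatic number of the complement of $H$. There are two standard upper bounds:
$$\mathrm{ed}_H(p)\le\gamma_H(p)\le\tau_H(p):=\min\Big\{\frac p{\chi(H)-1},\frac{1-p}{\bar\chi(H)-1}\Big\}.\tag{1}$$
Here $\gamma_H(p)$ is the minimum of $\big(\frac jp+\frac s{1-p}\big)^{-1}$ over all $(j,s)$ such that $H$ cannot be partitioned into $j$ independent sets and $s$ cliques. In particular, $d_H^*\le 1/(\chi(H)+\bar\chi(H)-2)$.

One always has $\mathrm{ed}_H(1/2)=\gamma_H(1/2)$ [4]. At other densities, exact results have been obtained family by family. For example, Berikkyzy, Martin and Peck [5] proved $\mathrm{ed}_H=\gamma_H$ for the cycle powers $H=C_h^t$ with $h>2t(t+1)$, except for small $p$ when $t+1$ divides $h$. Kathapurkar and Mycroft [9] narrowed the exceptional range. Equality can fail, as it does for $K_{3,3}$ [11].

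Our first theorem shows that no general method exists.

**Theorem 1.** *There is a fixed rational $p_0\in(0,1/2)$ such that each of the following questions about an input graph $H$ is undecidable.*

1. *Is $d_H^*=1/(\chi(H)+\bar\chi(H)-2)$?*
2. *Is $\mathrm{ed}_H(p_0)=p_0/(\chi(H)-1)$?*
3. *Is $\mathrm{ed}_H=\gamma_H$?*

Undecidability was recently established for hypergraph Turán densities [18]. For graphs, Turán densities are given by the Erdős–Stone–Simonovits formula. Theorem 1 rules out an analogous effective formula for the induced editing problem.

Our second theorem concerns typical $H$. Logarithms are natural, and a.a.s. means with probability tending to $1$.

**Theorem 2.** *Let $q=q(n)$ satisfy $\min\{q,1-q\}=n^{-o(1)}$, and let $H\sim G(n,q)$. Then a.a.s., uniformly for $p\in[0,1]$,*
$$\mathrm{ed}_H(p)=(1+o(1))\,\tau_H(p)=(1+o(1))\,\frac{2\log n}{n}\min\Big\{\frac{p}{-\log(1-q)},\frac{1-p}{-\log q}\Big\}.$$
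*For fixed $q$, the error terms are $O(\log\log n/\log n)$.*

For fixed $q$, this formula was conjectured by Martin [13]. The case $q=1/2$ goes back to Alon and Stav. The best previous result is due to Martin and Riasanovsky [14]. They proved the formula for all $p$ when $q\in[1-1/\varphi,1/\varphi]$, where $\varphi$ is the golden ratio. For smaller $q$ they proved it when $p\ge1/3$, and for larger $q$ when $p\le 2/3$.

Martin also conjectured [13, Conjecture 1] that finitely many colored regularity graphs (defined below) determine an edit distance function on each compact subinterval of $(0,1)$. Cox, Martin and McGinnis [6] disproved this using infinitely many forbidden graphs. The example of comparability graphs [10] also needs infinitely many. To our knowledge, the case of finitely many forbidden graphs remained open. One forbidden graph suffices.

**Theorem 3.** *There are a graph $H$ and $p_1\in[1/5,1/4)$ such that, for every $\eta>0$, no finite family of colored regularity graphs attains the minimum in (2) throughout $(p_1,p_1+\eta)$.*

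Section 3 shows that one forbidden induced subgraph can simulate a spectral extremal problem with finitely many forbidden subgraphs. Section 4 shows that this spectral problem is undecidable. Section 5, which is independent of both, proves Theorem 2.

## 2. Colored regularity graphs

A *colored regularity graph* (CRG) $K$ is a complete graph whose vertices are white or black and whose edges are white, black or gray. We write $H\mapsto K$ if there is a map $V(H)\to V(K)$ such that:

- each edge of $H$ goes to a single black vertex, or to a black or gray edge;
- each non-edge of $H$ goes to a single white vertex, or to a white or gray edge.

The matrix $M_K(p)$ has entries $p$, $1-p$ and $0$ for white, black and gray respectively, with the vertex colors on the diagonal. Let $g_K(p)$ be the minimum of $x^TM_K(p)x$ over probability vectors $x$. The CRG is a *$p$-core* if deleting any vertex increases $g_K(p)$. Every CRG contains a $p$-core with the same value.

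We use the following known facts.

**(F1)** [4, 11] The function $\mathrm{ed}_H$ is continuous and concave, and
$$\mathrm{ed}_H(p)=\min\{g_K(p):H\not\mapsto K\}.\tag{2}$$

**(F2)** [11, 12] If $0<p<1$ and $K$ is a $p$-core, its optimal vector $x$ is positive and satisfies $M_K(p)x=g_K(p)\mathbf 1$. If also $p<1/2$, then $K$ has no black edges, and every white edge joins two black vertices.

**(F3)** [12] If $K$ consists of $K'$ and $K''$ joined by gray edges, then $1/g_K=1/g_{K'}+1/g_{K''}$.

For a graph $\Gamma$, let $K[j,\Gamma]$ be the CRG with $j$ white vertices and black vertex set $V(\Gamma)$, colored as follows. The edges of $\Gamma$ and all edges meeting a white vertex are gray. All other edges are white. By (F2), every $p$-core with $p<1/2$ has this form.

Let $A$, $\rho(\Gamma)$ and $\omega(\Gamma)$ denote the adjacency matrix, spectral radius and clique number of $\Gamma$. The last two are $0$ if $\Gamma$ has no vertices.

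**Lemma 4.** *For $0<p<1/2$,*
$$\frac{p}{g_{K[j,\Gamma]}(p)}\le j+\omega(\Gamma),\qquad\text{and}\qquad g_{K[j,\Gamma]}(p)<\frac p{j+1}\iff\rho(\Gamma)>\frac1p-2 .$$

*Proof.* By (F3) we may assume $j=0$. For a probability vector $x$,
$$x^TM_{K[0,\Gamma]}(p)x=p+(1-2p)\|x\|^2-p\,x^TAx .$$
The first claim follows from the Motzkin–Straus inequality $x^TAx\le1-1/\omega(\Gamma)$ [15]. The second follows because $\rho(\Gamma)$ is the maximum of $x^TAx/\|x\|^2$ over nonzero nonnegative vectors. ∎

## 3. One forbidden graph simulates a spectral problem

Let $\mathcal B$ be a finite list of graphs, each with at least one vertex, that includes $K_3$ and a star $K_{1,\Delta+1}$. The *local class* defined by $\mathcal B$ consists of all finite graphs containing no member of $\mathcal B$ as a subgraph, induced or not.

**Proposition 5.** *Given the list $\mathcal B$ of a local class $\mathcal G$ and an integer $\lambda\ge2$, one can algorithmically construct a graph $H$ and an integer $r$ with*
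$$\chi(H)-1=r+1,\qquad \bar\chi(H)-1=\lambda(r+1),$$
*such that the following hold for $0<p\le1/(\lambda+1)$.*

*(a) If $\Gamma\in\mathcal G$, then $H\not\mapsto K[r,\Gamma]$.*

*(b) If $K$ is a $p$-core with $g_K(p)<p/(r+1)$ and $H\not\mapsto K$, then $K=K[r,\Gamma]$ for some $\Gamma\in\mathcal G$.*

*Consequently, for these $p$,*
$$\mathrm{ed}_H(p)<\frac p{r+1}\iff \rho(\Gamma)>\frac1p-2\ \text{ for some }\Gamma\in\mathcal G.\tag{3}$$

*Proof.* Statement (3) follows from (a), (b), (2) and Lemma 4.

Call a vertex set $S$ in a graph *tame* if the subgraph it induces maps to $K[0,\Gamma]$ for some $\Gamma\in\mathcal G$. Subsets of tame sets are tame. Put $t=\Delta+2$.

*A tame set contains no induced $K_{1,t}$.* Indeed, the $t$ leaves would have distinct images, all in the closed $\Gamma$-neighborhood of the image of the center. That neighborhood has at most $\Delta+1$ vertices.

**The graphs $F_B$.** Fix a bipartite graph with two sides of size $36$ in which any two $9$-sets on opposite sides span both an edge and a non-edge. A random bipartite graph fails with probability at most $2\cdot2^{72}\cdot2^{-81}<1$, so one exists.

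For $B\in\mathcal B$, form $F_B$ by replacing each vertex $b$ by a clique $Q_b$ of size $36$, and each edge by a copy of this bipartite graph. Clearly $F_B\mapsto K[0,\Gamma]$ whenever $B\subseteq\Gamma$.

*A set containing at least $18$ vertices of every $Q_b$ is not tame.* Suppose it maps to $K[0,\Gamma]$ with $\Gamma\in\mathcal G$. Since $\Gamma$ is triangle-free, each clique has at most two images. So nine vertices of $Q_b$ share an image $\psi(b)$. No two of these $9$-sets are completely joined, so $\psi$ is injective. If $bb'\in E(B)$, there is an edge between the corresponding $9$-sets, so $\psi(b)\psi(b')\in E(\Gamma)$. Thus $B\subseteq\Gamma$, a contradiction.

**The graphs $Z_B$.** Put $k=|V(F_B)|$ and split every $Q_b$ into $18$ pairs. For each pair $e$, add a new complete $(k-2)$-partite graph $Y_e$ with parts of size $t$, joined completely to $e$ and to nothing else. Call the result $Z_B$.

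Each $e\cup Y_e$ is complete $k$-partite, and an injective $k$-coloring of $F_B$ extends to $Z_B$. Hence
$$\chi(Z_B)=k,\qquad \chi(Z_B-V(F_B))=k-2.\tag{4}$$

*If $S\subseteq V(Z_B)$ is tame, then $\chi(Z_B-S)\ge k-1$, and equality forces $S$ to contain an independent $t$-set.* By the previous claim, $S$ misses some pair $e$ entirely. It contains at most one whole part of $Y_e$, since it has no induced $K_{1,t}$. The chromatic number of $(e\cup Y_e)-S$ is $k$ minus the number of parts contained in $S$. This proves the claim.

**The graph $H$.** Let $c=\max_{B}|V(Z_B)|$, so $c\ge t$. Take one copy of $Z_B$ for each $B\in\mathcal B$, and $c$ further copies of $Z_{K_3}$. Let $r\ge c$ be the sum of their chromatic numbers. Let $H$ be the complete join of:

- all these copies;
- a single vertex $v^*$;
- an independent set $I$ of size $\lambda(r+1)+1$.

Under joins, $\chi$ is additive and $\bar\chi$ is the maximum over the factors. So $\chi(H)=r+2$, $\bar\chi(H-I)\le c$ and $\bar\chi(H)=|I|$.

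**Proof of (a).** Suppose $H\mapsto K[r,\Gamma]$. The preimage $S$ of the black vertices is tame, and $\chi(H-S)\le r$. Deleting $S$ lowers the chromatic number of each factor by at most one, so it lowers that of at least two factors. One of these is not $\{v^*\}$, and in it $S$ contains an independent $t$-set. Together with a vertex of $S$ from the other factor, this gives an induced $K_{1,t}$, a contradiction.

**Proof of (b).** Write $K=K[j,\Gamma]$. Lemma 4 gives $j+\omega(\Gamma)\ge r+2$. We show that $H\mapsto K$ unless $j=r$ and $\Gamma\in\mathcal G$.

*Case $j\ge r+1$.* The CRG has at least $r+2$ vertices. Map $H-v^*$ to $r+1$ white vertices, and map $v^*$ to another vertex.

*Case $j=r$ and $\Gamma\notin\mathcal G$.* Choose $B\in\mathcal B$ contained in $\Gamma$, and map $F_B$ to the black vertices. By (4), the rest of $H$ is $r$-colorable and maps to the white vertices.

*Case $1\le j\le r-1$.* Here $\omega(\Gamma)\ge3$. If $\omega(\Gamma)\ge c$, map $I$ to a white vertex and $H-I$ to a $c$-clique of $\Gamma$. Otherwise $j>r+2-c$. The copies of $F_{K_3}$ in the $c$ extra factors can together be covered by three cliques, so they map to a triangle of $\Gamma$. By (4), the rest of $H$ has chromatic number $r+2-2c\le j$.

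*Case $j=0$.* Put $\mu=(1-p)/p\ge\lambda$. Rescale the optimal vector to $y=(1-p)x/g_K(p)$, whose total weight is $Y>\mu(r+1)\ge\mu c$. By (F2), the vertices joined to $v$ by white edges have total weight $\mu(1-y_v)$. In particular $0<y_v\le1$.

Repeatedly choose a heaviest remaining vertex $v$, and delete it together with all vertices joined to it by white edges. A step removes weight at most $y_v+\mu(1-y_v)\le\mu$, so we can choose $c$ vertices $v_1,\dots,v_c$.

Put $z=y_{v_c}$. Since $y_{v_i}\ge z$, each step removes weight at most $z+\mu(1-z)$. The remaining weight is therefore at least
$$Y-cz-c\mu(1-z)\ge(Y-c)z .$$
Every remaining vertex has weight at most $z$. So the set $U$ of chosen and remaining vertices has size at least $Y>\lambda(r+1)$, and hence $|U|\ge|I|$.

Each $v_i$ is joined in gray to all other vertices of $U$. Map $I$ injectively into $U$, and map $c$ cliques partitioning $H-I$ to $v_1,\dots,v_c$. Since $I$ is completely joined to $H-I$ and $K$ has no black edges, this shows $H\mapsto K$. ∎

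**Proof of Theorem 3.** Let $\mathcal G$ consist of the triangle-free graphs with maximum degree at most $3$ and at most one vertex of degree $3$. This is a local class: forbid $K_3$, $K_{1,4}$, and all graphs on at most eight vertices having two vertices of degree at least $3$.

Let $\rho^*=\sup_{\Gamma\in\mathcal G}\rho(\Gamma)$. Then $\rho^*\le3$, and a $4$-cycle with a pendant edge shows $\rho^*>2$.

The supremum is not attained. A connected graph attaining it would have exactly one vertex of degree $3$, and hence, by parity, a leaf. Attaching a new vertex to this leaf stays in $\mathcal G$ and strictly increases $\rho$.

Apply Proposition 5 with $\lambda=2$, and put $p_1=1/(\rho^*+2)$. Suppose a finite family attains (2) on $(p_1,p_1+\eta)$. We may assume it is closed under deleting vertices. By (3), (b) and Lemma 4, for every $p$ slightly larger than $p_1$ it contains some $K[r,\Gamma]$ with $\Gamma\in\mathcal G$ and $\rho(\Gamma)>1/p-2$. Letting $p\downarrow p_1$, one of these finitely many graphs attains $\rho^*$, a contradiction. ∎

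## 4. The spectral problem is undecidable

Fix a Turing machine whose halting problem is undecidable.

**Proposition 6.** *There are an integer $d\ge4$ and an algorithm with the following property. Given an input $w$ to the machine, the algorithm outputs the list of a local class $\mathcal G_w$ such that the machine halts on $w$ if and only if some $\Gamma\in\mathcal G_w$ has $\rho(\Gamma)>d$.*

Forbidden subgraphs can prohibit an incorrect step of a computation, but cannot force a step to be present. We arrange that a halting symbol gives a small spectral gain, and that any missing step in its history causes a larger loss.

### 4.1 Computations

Write configurations as two-sided infinite words over a finite alphabet $\Sigma_0$, recording the state on the scanned square. One step of the machine is given by a local rule $\phi:\Sigma_0^3\to\Sigma_0$. A symbol is *halting* if it records a halting state.

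Using two extra symbols that behave as blanks, write the initial configuration as
$$\xi=\cdots\triangleleft\triangleleft\triangleleft\; w\;\triangleright\triangleright\triangleright\cdots .$$
Here $w$ is nonempty and contains no $\triangleleft$, $\triangleright$ or halting symbol. A *factor* of a word is a finite block of consecutive symbols. Every nonconstant factor of $\xi$ of length $|w|+1$ occurs exactly once. Induction on length therefore gives:

$(*)$ *A word is a factor of $\xi$ if all its factors of length at most $|w|+2$ are.*

We use the standard conversion to a rule with two arguments. Let $\Sigma=\Sigma_0\cup\Sigma_0^2\cup\{\bot\}$. For $x,y,z\in\Sigma_0$, put
$$x*y=(x,y),\qquad (x,y)*(y,z)=\phi(x,y,z),$$
and let all other products be $\bot$. The *value* of a word is the symbol obtained by repeatedly replacing $z_0\cdots z_k$ with $(z_0*z_1)\cdots(z_{k-1}*z_k)$.

A word containing $\bot$ has value $\bot$. The odd-length factors of $\xi$ have as values exactly the symbols occurring in the computation, and the even-length factors have values in $\Sigma_0^2$. Thus *the machine halts if and only if some factor of $\xi$ has a halting value.*

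### 4.2 The class $\mathcal G_w$

A *label* consists of a *type* in $\mathbb Z_5$, a *symbol* in $\Sigma$, and one of three *roles*: source, ordinary or target. Number the labels $1,\dots,m$ and put $d=100\cdot m!$. These choices do not depend on $w$. For a label $c$, define the integers
$$b_c=d^2+1-\frac d{10c},\qquad
a_c=\begin{cases}d(d-10c-1)+3&\text{(source)},\\ d(d-10c-5)+5&\text{(ordinary)},\\ d(d-10c-5)+6&\text{(target)}.\end{cases}$$
Then $a_c\le d(d-10c)$ and
$$6<a_m<\dots<a_1<b_1<\dots<b_m\le d^2 .$$

In any graph, call a vertex a *leaf* if it has degree $1$, a *cell* if its degree is in $[2,a_1]$, and a *tag* if its degree exceeds $a_1$. If a cell $v$ has exactly one tag neighbor $v'$, put
$$C(v)=\{c:\deg v\le a_c,\ \deg v'\le b_c\}.$$
If $C(v)=\{c\}$, then $v$ is *labeled*, with label $c$. All other cells are *unlabeled*.

For adjacent labeled cells $u,v$, call $u$ a *left parent* of $v$ if $\mathrm{type}(u)=\mathrm{type}(v)+1$, and a *right parent* if $\mathrm{type}(u)=\mathrm{type}(v)+2$. If their types differ, exactly one of the two is a parent of the other. A *row* is a sequence $u_0,\dots,u_k$ of labeled cells, with repetitions allowed, such that each $u_{i-1},u_i$ are respectively a left and a right parent of some cell.

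A graph is *legal* if it satisfies the following rules.

- **(L1)** It is triangle-free and has maximum degree at most $b_m$.
- **(L2)** No two tags are adjacent, and each tag has at most one cell neighbor. Each cell $v$ has at most five non-leaf neighbors, of which at most one is a tag. If one is a tag, then $C(v)\ne\emptyset$.
- **(L3)** A labeled cell and its labeled neighbors have pairwise distinct types. A source has no parents and at most three non-leaf neighbors.

By (L3), the left and right parents of $v$ are unique when they exist. Denote them by $Lv$ and $Rv$.

- **(L4)** If $v$ has both parents, then $\mathrm{symbol}(v)=\mathrm{symbol}(Lv)*\mathrm{symbol}(Rv)$, and either both parents are sources or neither is. Also, $LRv=RLv$ whenever both sides exist.
- **(L5)** The symbols of a row of at most $|w|+2$ sources either include $\bot$ or spell a factor of $\xi$.
- **(L6)** There is at most one target, and any target has a halting symbol.

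Let $\mathcal G_w$ be the class of graphs all of whose subgraphs are legal.

A violation of (L1) is witnessed by $K_3$ or $K_{1,b_m+1}$. If (L1) holds, any other violation is witnessed by at most $2|w|+6$ vertices. The subgraph induced by the vertices within distance two of these is still illegal, because it preserves their degrees and those of their neighbors. Hence $\mathcal G_w$ is the local class defined by the computable list of all illegal graphs with at most $(2|w|+6)(d^4+1)$ vertices.

### 4.3 A sum of squares

Let $\Gamma$ be legal. On each edge $uv$, the endpoint $v$ *pays* an amount $\theta(v,u)$, as follows.

| Edge | First endpoint pays | Second endpoint pays |
|---|---|---|
| leaf, non-leaf | $d$ | $1/d$ |
| cell $v$, tag (with $c=\min C(v)$) | $10c$ | $1/(10c)$ |
| labeled cell, its parent | $2$ | $1/2$ |
| unlabeled cell, labeled cell | $2$ | $1/2$ |
| any other edge | $1$ | $1$ |

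Put $s(v)=d-\sum_u\theta(v,u)$. Since $\theta(v,u)\theta(u,v)=1$, every real vector $f$ satisfies
$$d\|f\|^2-f^TAf=\sum_{uv\in E(\Gamma)}\Big(\sqrt{\theta(v,u)}f_v-\sqrt{\theta(u,v)}f_u\Big)^2+\sum_v s(v)f_v^2.\tag{5}$$

We bound the total payment of each kind of vertex.

- Leaves and isolated vertices pay at most $d$.
- A tag pays at most $b_m/d\le d$ if it has no cell neighbor. Otherwise it pays at most $(b_c-1)/d+1/(10c)=d$.
- A cell with no tag neighbor pays at most $a_1/d+10\le d$.
- An unlabeled cell with a tag neighbor has degree at most $a_{c+1}$, where $c=\min C(v)$. It pays at most $a_{c+1}/d+10c+8\le d$.
- A source with label $c$ and $j\le2$ cell neighbors pays at most
$$10c+\frac j2+\frac{a_c-1-j}d=d-1+\frac j2+\frac{2-j}d\le d.\tag{6}$$
- An ordinary cell with label $c$, with $k\le2$ parents and $j\le4-k$ other cell neighbors, pays at most
$$10c+2k+\frac j2+\frac{a_c-1-j-k}d=d-5+2k+\frac j2+\frac{4-j-k}d\le d-3+\frac{3k}2.\tag{7}$$
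- For a target, add $1/d$ to the last two expressions in (7).

Call a labeled cell *defective* if it is not a source and has fewer than two parents. Define $s'(v)=s(v)+1/d$ at the target, and $s'(v)=s(v)$ elsewhere. We have shown that
$$s'(v)\ge0\ \text{ for all }v,\qquad s'(v)\ge3/2\ \text{ for defective }v.\tag{8}$$

### 4.4 Proof of Proposition 6

**Suppose $\Gamma\in\mathcal G_w$ and $\rho(\Gamma)>d$.** Choose $f$ making (5) negative. By (8) there is a target $o$. Write the right side of (5) as $E-f_o^2/d$, where $E$ is the same expression with $s'$ in place of $s$. All terms of $E$ are nonnegative, and $f_o^2>dE\ge4E$.

If $u$ is a parent of $v$, then $2(f_v-f_u/2)^2\le E$, so
$$|f_v|\le\tfrac12|f_u|+\sqrt E .$$
If $v$ is defective, then $|f_v|\le\sqrt E$.

Consider a chain of successive parents starting at $o$. If it reaches a defective cell, these inequalities give $|f_o|\le2\sqrt E$. The same holds if it continues forever, since $f$ is bounded. Both are impossible. So such chains contain no defective cell and never repeat a vertex, and hence have bounded length.

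Start with the one-element row $o$. If the current row $u_0,\dots,u_k$ contains no source, then each $u_i$ has both parents, and $Ru_{i-1}=Lu_i$ by (L4). Replace it by the row $Lu_0,\dots,Lu_k,Ru_k$. By (L4), the word spelled by the row keeps the same value.

Eventually the row contains a source, and then by (L4) it consists entirely of sources. Its word has a halting value by (L6), so it contains no $\bot$. By (L5) and $(*)$, it is a factor of $\xi$. Hence the machine halts.

**Conversely, suppose a factor $z_0\cdots z_k$ of $\xi$ has a halting value.** Then $k\ge1$. Append at least one $\bot$ to obtain a word whose length $N$ is divisible by $5$.

For $T>k$, form a grid on $\mathbb Z_N\times\{0,\dots,T\}$ by joining $(i,t)$ to $(i,t-1)$ and $(i+1,t-1)$ for each $t\ge1$. Assign labels as follows.

- The vertex $(i,t)$ has type $i-t \bmod 5$.
- Level $0$ consists of sources spelling the padded word.
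- For $t\ge1$, the symbol at $(i,t)$ is the $*$-product of those at $(i,t-1)$ and $(i+1,t-1)$.
- The vertex $(0,k)$ is the target, and all other non-sources are ordinary.

Give each grid vertex $v$, with assigned label $c$, a new neighbor $v'$. Then attach leaves so that $\deg v=a_c$ and $\deg v'=b_c$. The resulting graph $\Gamma$ is bipartite.

In any subgraph of $\Gamma$, every tag is one of the vertices $v'$, and its only possible non-leaf neighbor is $v$. So a cell with a tag neighbor is a grid vertex $v$, and $C(v)$ contains its assigned label. In particular, every labeled cell has its assigned label. Rules (L1)–(L6) now hold by construction, so $\Gamma\in\mathcal G_w$.

Set $f_{(i,t)}=2^{-t}$ and $f_{v'}=10c\,f_v$. Give each leaf $1/d$ times the value at its neighbor. Every edge term in (5) vanishes. By the computations in Section 4.3, $s$ equals $-1/d$ at the target, $1-2/d$ on level $T$, and $0$ everywhere else. Thus
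$$d\|f\|^2-f^TAf\le N4^{-T}-4^{-k}/d,$$
which is negative for large $T$. Hence $\rho(\Gamma)>d$. ∎

### 4.5 Proof of Theorem 1

Put $p_0=1/(d+2)$. Given $w$, apply Proposition 5 to $\mathcal G_w$ with $\lambda=d+1$, obtaining $H$ and $r$. The function $\tau_H$ has its unique maximum at $p_0$, where
$$\tau_H(p_0)=\frac{p_0}{r+1}=\frac1{\chi(H)+\bar\chi(H)-2}.$$
By (3) and Proposition 6, $\mathrm{ed}_H(p_0)<\tau_H(p_0)$ if and only if the machine halts on $w$.

If it does not halt, concavity and (1) give $\mathrm{ed}_H=\gamma_H=\tau_H$. All three answers are yes.

If it halts, then $\mathrm{ed}_H(p)<\tau_H(p_0)$ for every $p$, so the first two answers are no. For the third, it suffices to show $\gamma_H(p_0)=\tau_H(p_0)$. By (F3), $\gamma_H(p_0)$ is attained by an all-gray CRG, which is a $p_0$-core. If its value were less than $p_0/(r+1)$, Proposition 5(b) and Lemma 4 would give a complete graph $\Gamma\in\mathcal G_w$ with $\rho(\Gamma)>d$. This is impossible, since $\Gamma$ is triangle-free.

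An algorithm for any of the three questions would therefore decide halting. ∎

**Consequences.** No computable function of $|V(H)|$ bounds the order of the smallest CRG attaining (2) at $p_0$. Otherwise a finite search would decide question 2.

There is also a probabilistic form. For $q\in(0,1)$, put $a=-\log(1-q)$ and $b=-\log q$. Thomason's formula [17] (see also [14, §1.2]) states that
$$\mathbb P\big(G(n,q)\text{ has no induced }H\big)=\exp\Big(-\big((a+b)\,\mathrm{ed}_H(\tfrac a{a+b})+o(1)\big)\tbinom n2\Big).$$
For the fixed $q$ with $q=(1-q)^{d+1}$, it is therefore undecidable whether this probability is $(1-q)^{(1+o(1))\binom n2/(\chi(H)-1)}$.

## 5. Proof of Martin's conjecture

Notation is reset in this section, and $n$ is large. Put
$$a=-\log(1-q),\quad b=-\log q,\quad D=\Big\lceil\frac{2\log n}{\min\{q,1-q\}}\Big\rceil,\quad W=2\log\frac n{D^{10}} .$$
Then $D\to\infty$, $D=n^{o(1)}$ and $e^{a+b}\le D$. We prove Theorem 2 with relative error $O(\varepsilon)$, where $\varepsilon=\log D/\log n$.

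A *pattern* is a graph $P$ whose edges are white, with weight $a$, or black, with weight $b$. A graph $H$ on the same vertices *violates* a white edge if it contains it, and violates a black edge if it does not. It *satisfies* $P$ if it violates no edge. Thus $G(n,q)$ satisfies $P$ with probability $e^{-w(P)}$, where $w$ denotes total weight.

Call $P$ *light* if the edges at each vertex have total weight at most $W$. Since $a\ge q$ and $b\ge1-q$, a light pattern has maximum degree at most $D$.

The optimal CRG in (2) depends on $H$, so we need a statement about all patterns at once.

**Proposition 7.** *A.a.s. $H\sim G(n,q)$ has the following property. For every light pattern $P$ on $[n]$, there is a permutation $\pi$ such that $H$ violates at most $n^{2/3}$ edges of $\pi P$.*

We boost a weak second moment bound by concentration, an idea going back to Frieze [7]. To make the failure probability small enough for a union bound over all patterns, we apply Talagrand's inequality to an average of many copies of $P$. A container approach to related universality problems for bounded-degree graphs appears in [19].

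### 5.1 Overlaps

Fix a light pattern $P$ on $[n]$. For a permutation $\pi$, let $J_\pi$ be the set of edges $e$ of $P$ such that $\pi(e)$ is also an edge of $P$, of either color. Let $v(J_\pi)$ be the number of vertices these edges cover.

**Lemma 8.** *For a uniformly random $\pi$, we have $\mathbb E\,e^{w(J_\pi)+v(J_\pi)}\le e^L$, where $L=2D^{12}$.*

*Proof.* A *piece* of size $s\ge2$ is an injection $\phi:S\to[n]$, with $S\subseteq[n]$ and $|S|=s$, such that the edges $e$ of $P[S]$ with $\phi(e)\in E(P)$ form a connected graph on $S$.

A piece is determined by a walk of length $2(s-1)$ around a spanning tree, together with the image of this walk. So there are at most $n^2D^{4s}$ pieces of size $s$. Moreover $w(P[S])\le\min\{sW/2,(a+b)s^2/2\}$, so
$$e^{w(P[S])}\le h_s:=\min\{(n/D^{10})^s,\ D^{s^2/2}\}.$$

The restrictions of $\pi$ to the components of $J_\pi$ are pieces with disjoint domains. Given pieces with disjoint domains and total size $u$, the probability that $\pi$ extends all of them is at most $(n-u)!/n!\le(e/n)^u$. Summing over sets of pieces and using $e^2\le D$ gives
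$$\mathbb E\,e^{w(J_\pi)+v(J_\pi)}\le\prod_{\text{pieces }\phi}\Big(1+(e^2/n)^{|\phi|}h_{|\phi|}\Big)\le\exp\Big(\sum_{s\ge2}T_s\Big),$$
where
$$T_s=n^2\Big(\min\{D^{-5},D^{5+s/2}/n\}\Big)^s .$$

We have $T_2\le D^{12}$. Put $s_0=\log n/(2\log D)$. For $3\le s\le s_0$ we have $D^{5+s/2}/n\le n^{-0.7}$, so these terms sum to at most $2n^{-0.1}$. The terms with $s>s_0$ sum to at most $2n^2D^{-5s_0}=2n^{-1/2}$. ∎

### 5.2 Proof of Proposition 7

We use Talagrand's convex distance inequality [16] in the following form. Let $\mathcal A,\mathcal E$ be events in a finite product probability space. Suppose that for every $x\in\mathcal A$ there is a nonnegative vector $\alpha$ with $\|\alpha\|_2=1$ such that $\sum_{i:x_i\ne y_i}\alpha_i\ge t$ for all $y\in\mathcal E$. Then
$$\mathbb P(\mathcal A)\,\mathbb P(\mathcal E)\le e^{-t^2/4}.$$

Fix a light pattern $P$. Let $\Pi=\Pi(H)$ be the set of permutations $\pi$ such that $H$ satisfies $\pi P$. Put
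$$X=|\Pi|,\qquad \mu=\mathbb EX=n!\,e^{-w(P)},\qquad Y=\sum_{\pi,\sigma\in\Pi}e^{v(J_{\sigma^{-1}\pi})}.$$

The common edges of $\pi P$ and $\sigma P$ form the set $\pi(J_{\sigma^{-1}\pi})$. The probability of satisfying both patterns is zero if their colors conflict. Otherwise it is $\exp(-2w(P)+w(J_{\sigma^{-1}\pi}))$. Lemma 8 therefore gives
$$\mathbb EX^2\le\mathbb EY\le e^L\mu^2 .$$

By the Paley–Zygmund inequality, $\mathbb P(X\ge\mu/2)\ge e^{-L}/4$. By Markov's inequality, $\mathbb P(Y>8e^{2L}\mu^2)\le e^{-L}/8$. Hence the event
$$\mathcal A=\{X>0,\ Y\le32e^{2L}X^2\}$$
has probability at least $e^{-L}/8$.

Fix $H\in\mathcal A$. For each pair $e$ of vertices, let $\alpha_e$ be the proportion of $\pi\in\Pi(H)$ for which $e$ is an edge of $\pi P$. By Jensen's inequality, the average of $v(J_{\sigma^{-1}\pi})$ over $\pi,\sigma\in\Pi(H)$ is at most $2L+4$. Since $P$ has maximum degree at most $D$,
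$$\|\alpha\|_2^2=\frac1{X^2}\sum_{\pi,\sigma\in\Pi}|J_{\sigma^{-1}\pi}|\le D(L+2)\le D^{14}.$$

Let $\mathcal E$ be the set of graphs that violate more than $n^{2/3}$ edges of every $\pi P$. If $H'\in\mathcal E$ and $\pi\in\Pi(H)$, then $H$ and $H'$ differ on more than $n^{2/3}$ edges of $\pi P$. Averaging over $\pi$ gives
$$\sum_{e\in E(H)\triangle E(H')}\alpha_e>n^{2/3}.$$
Talagrand's inequality with $t=n^{2/3}/D^7$ now yields
$$\mathbb P(\mathcal E)\le8\exp\Big(L-\frac{n^{4/3}}{4D^{14}}\Big)=\exp(-n^{4/3-o(1)}).$$

There are at most $(2n+1)^{Dn}=\exp(n^{1+o(1)})$ light patterns. A union bound completes the proof. ∎

### 5.3 From patterns to CRGs

Put $p^*=a/(a+b)$, $m=\lceil n^{2/3}\rceil$ and $n'=n+m(D+1)$.

**Lemma 9.** *If $H$ has the property in Proposition 7, then $H\mapsto K$ for every CRG $K$ with*
$$g_K(p^*)\le\frac W{(a+b)n'}.$$

*Proof.* We may assume $K$ is a $p^*$-core, with optimal vector $x$. The matrix $N=(a+b)M_K(p^*)$ has entries $a$, $b$ and $0$ for white, black and gray. By (F2), every coordinate of $Nx$ is at most $W/n'$.

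We use a local minimization in the style of Lovász's partition argument [8]. Choose $\psi:[n']\to V(K)$ minimizing $\sum_{i<j}N_{\psi(i)\psi(j)}$. Replacing $\psi(i)$ by a random vertex with distribution $x$ cannot lower this sum. So for every $i$,
$$\sum_{j\ne i}N_{\psi(i)\psi(j)}\le\sum_{j\ne i}(Nx)_{\psi(j)}\le W .$$

Give the pair $ij$ the color of the edge $\psi(i)\psi(j)$, or of the vertex $\psi(i)$ if $\psi(i)=\psi(j)$. Discarding the gray pairs leaves a light pattern $P'$ on $[n']$.

Since $P'$ has maximum degree at most $D$, we can greedily choose an independent set $R$ of size $m$. We can then choose a set $U$ of $n$ further points with no neighbor in $R$.

By hypothesis, some bijection $V(H)\to U$ violates at most $m$ edges of $P'[U]$. Choose one endpoint of each violated edge, and move the chosen vertices of $H$ to distinct points of $R$. The resulting injection $V(H)\to U\cup R$ violates nothing. Composing it with $\psi$ shows $H\mapsto K$. ∎

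**Proof of Theorem 2.** By Proposition 7, Lemma 9 and (2), a.a.s. $\mathrm{ed}_H(p^*)\ge W/((a+b)n')$. Since $\mathrm{ed}_H$ is concave and nonnegative, for every $p$,
$$\mathrm{ed}_H(p)\ge\frac W{n'}\min\Big\{\frac pa,\frac{1-p}b\Big\}=(1-O(\varepsilon))\frac{2\log n}n\min\Big\{\frac pa,\frac{1-p}b\Big\}.$$

For the upper bound, let $k=\lceil2\log n/a\rceil+1$. Since $a\le\log D$, we have $k\to\infty$ and $k=(1+O(\varepsilon))\,2\log n/a$. Also $k\le D+1$. The expected number of independent $k$-sets in $H$ is
$$\binom nk e^{-ak(k-1)/2}\le\frac1{k!}\to0 .$$
So a.a.s.
$$\chi(H)-1\ge\frac nk-1=(1-O(\varepsilon))\frac{an}{2\log n}.$$
The same argument for the complement gives $\bar\chi(H)-1\ge(1-O(\varepsilon))\,bn/(2\log n)$. By (1),
$$\mathrm{ed}_H(p)\le\tau_H(p)\le(1+O(\varepsilon))\frac{2\log n}n\min\Big\{\frac pa,\frac{1-p}b\Big\}.$$
Finally, $\varepsilon=o(1)$, and $\varepsilon=O(\log\log n/\log n)$ when $q$ is fixed. ∎
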